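# Limits of Compactly Supported Spline Wavelets on Arbitrary Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Spline filterbanks on circulant and bipartite graphs combine perfect reconstruction, compact support, downsampling, and high-pass filters that contain a power of the graph Laplacian. We prove that these properties cannot be combined on arbitrary graphs, even with vertex-dependent filters and unlimited high-pass redundancy. On almost every $d$-regular graph with $N$ vertices, and for filter radii up to $(1/4-\varepsilon)\log_{d-1}N$, one Laplacian factor allows only a fraction $\Theta(\log d/d)$ of the low-pass coefficients to be discarded. For fixed $d\ge3$ and $k$ factors, the optimal fraction is $e^{-\Theta(k)}$. As a consequence, a family of regular spectral expanders of large girth has half-band filterbanks of all orders exactly when it is bipartite. The proof converts an arbitrary filterbank into a forcing process on subspaces, at a cost independent of the filter length.

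## 1. Introduction

Classical wavelets give sparse representations because three mechanisms work together. Vanishing moments remove the smooth part of a signal from the high-pass channel, compact support confines the effect of each singularity, and downsampling shrinks what remains in the low-pass channel. Reproducing this combination on graphs is a basic aim of graph signal processing (GSP) [2].

Kotzagiannidis and Dragotti [1] achieved it on circulant graphs. Their high-pass filters contain a power of the Laplacian $\mathbf L$, or a product of shifted Laplacians, and their complementary spline and e-spline filterbanks have compactly supported analysis and synthesis filters. Narang and Ortega [3] had obtained the same combination on bipartite graphs. For other graphs, both works first approximate or decompose the graph, and [1] names the extension to arbitrary graphs as a direction for further study.

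We show that an exact extension does not exist, and we determine the order of what is possible on typical regular graphs.

**Contributions.**

1. A reduction from any compactly supported filterbank on a locally tree-like graph to a finite forcing process, with no loss depending on the filter length (Theorem 3.1).
2. An isoperimetric lower bound on the size of the low-pass channel (Theorem 3.2). For $d\ge63$, it rules out downsampling by two on almost every $d$-regular graph, even with a single Laplacian factor.
3. An exponential bound for higher orders on non-bipartite expanders of every degree $d\ge3$, for all edge weights and all e-spline parameters (Theorem 4.1).
4. The order of the optimal downsampling rate on random regular graphs, and a characterization of the large-girth expanders that admit all orders (Corollaries 5.1 and 5.2).

**Related Work.** Existing designs for general graphs each relax a requirement. The spline filterbanks of Ekambaram et al. [4] synthesize by a matrix inverse. Spectral graph wavelets [5] and nonsubsampled banks [6] do not downsample. Spectral-domain sampling [7] uses the eigenbasis, and the generalized banks of Pavez et al. [8] solve linear systems. The exceptional role of bipartite graphs among polynomial designs with vertex sampling is noted in [7]. We know of no earlier impossibility theorem covering arbitrary local filters.

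Several of our tools come from algebra and combinatorics. The cancellation step in Appendix A.1 is the geometric form of Cohn's algorithm for free group algebras [9], due to Hog-Angeloni [10] and developed by Avramidi and Delzant [11]. Our systems of subspaces are sheaves on graphs in the sense of Friedman [12], and bounding a number of generators by expansion parallels Lackenby's work on groups [13]. For ordinary zero forcing, Kalinowski, Kamčev and Sudakov [14] proved bounds of the kind in Corollary 3.1. Lemma 4.1 combines Kempf–Ness balancing [15] with the use of orthogonal projections in dimension expansion [16].

Section 2 defines the filterbanks. Section 3 gives the reduction and the first-order bound, and Section 4 treats higher orders. Section 5 contains constructions and applications, and Section 6 concludes. The longer proofs are in the appendix.

## 2. Preliminaries

### 2.1. Notation

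The graph $G=(V,E)$ is finite, simple and connected, with $N=|V|\ge2$. We write $B(v,r)$ for the ball of hop radius $r$ and $v^*=B(v,1)$ for the *star* of $v$. The set of vertices with a neighbour in $Y$ is $\Gamma(Y)$. An *arc* is an ordered pair $(v,w)$ of adjacent vertices.

Vector spaces are complex. The space of $U$-valued functions supported on a vertex set $A$ is $U^A$, and $\delta_v$ is the impulse at $v$. For subspaces of a finite-dimensional space we use the metric
$$\operatorname{dist}(W,W')=\dim W+\dim W'-2\dim(W\cap W').$$

### 2.2. GSP Theory: Local Filterbanks

A *shift* is a matrix $\mathbf S$ such that, for $v\ne w$, the entry $S_{vw}$ is nonzero exactly when $vw\in E$. Its diagonal is arbitrary. Weighted adjacency matrices and combinatorial or normalized Laplacians are examples. Fix a shift and a polynomial $p$ of degree $k\ge1$, which we call the *order*.

**Definition 2.1.** A *filterbank of radius $r$* is a finite family of pairs $(\mathbf a_i,\mathbf s_i)$ in $\mathbb C^V$, each supported in some ball $B(c_i,r)$, such that
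$$\mathbf x=\sum_i(\mathbf a_i^T\mathbf x)\,\mathbf s_i\qquad\text{for all }\mathbf x\in\mathbb C^V.$$
A pair is *high-pass* if $\mathbf a_i=p(\mathbf S)^T\boldsymbol\phi_i$ with $\boldsymbol\phi_i$ supported in $B(c_i,r)$. All other pairs are *low-pass*, and their number is denoted by $m$.

Equivalently, a high-pass coefficient vanishes whenever $p(\mathbf S)\mathbf x$ vanishes on its ball. On circulant graphs, $p(\mathbf S)=\mathbf L^k$ gives the $2k$ vanishing moments of [1], and other polynomials give the exponential moments. The definition does not require polynomial filters, vertex sampling, critical sampling or numerical stability.

We call a bank *half-band* if $m\le N/2$. The *optimal saving* $\theta_p(G,r)$ is the maximum of $1-m/N$ over all banks of radius $r$. Throughout,
$$b=\#\{v:\ B(v,2r+k)\text{ does not induce a tree}\}.$$
In particular, $b=0$ when the girth exceeds $4r+2k+1$.

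## 3. Filterbanks on Locally Tree-like Graphs

### 3.1. Reduction to a Forcing Process

Let $\mathbf T=\mathbf S^T$ and $Q=\mathbb C[z]/(p)$, so that $\dim Q=k$. For $f\in Q$ put
$$\rho_v(f)=\sum_{w\in v^*}T_{wv}f\,\delta_w-zf\,\delta_v\ \in Q^{v^*}.$$
The map $\rho_v$ is injective. Setting these functions to zero identifies the shift with multiplication by $z$.

**Definition 3.1.** A *system* $\mathcal G$ consists of subspaces $\mathcal G_e\subset Q^e$ for $e\in E$ and $\mathcal G_v\subset Q^{v^*}$ for $v\in V$, where $\mathcal G_v$ contains $\rho_v(Q)$ and every $\mathcal G_e$ with $v\in e$. Its *cost* is
$$\chi(\mathcal G)=\sum_v(\dim\mathcal G_v-k)-\sum_e\dim\mathcal G_e.$$

Sums and intersections of systems are taken componentwise, so
$$\chi(\mathcal G+\mathcal H)+\chi(\mathcal G\cap\mathcal H)=\chi(\mathcal G)+\chi(\mathcal H).\tag{1}$$
For a subspace $X\subset Q$, let $\mathcal F^X$ have edge spaces $X^e$ and vertex spaces $X^{v^*}+\rho_v(Q)$. Since $\rho_v(f)\in X^{v^*}$ exactly when $f,zf\in X$,
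$$\chi(\mathcal F^X)=N\dim\big((X+zX)/X\big).\tag{2}$$
Thus $\chi(\mathcal F^I)=0$ for every ideal $I$.

A system is *saturated* if $\mathcal G_v\cap Q^e=\mathcal G_e$ whenever $v\in e$. It is *generating* if the only saturated system containing it is $\mathcal F^Q$. Any system containing a generating system is generating.

**Theorem 3.1.** *Every filterbank gives a generating system $\mathcal G$ with all edge spaces zero and $\chi(\mathcal G)\le m+b$.*

*Proof.* See Appendix A.1.

If a system is not saturated, choose $x\in(\mathcal G_v\cap Q^e)\setminus\mathcal G_e$, where $e=vw$, and adjoin $x$ to $\mathcal G_e$ and $\mathcal G_w$. This *forcing step* raises one edge dimension by exactly one and does not increase the cost. Starting from a generating system, forcing steps lead to $\mathcal F^Q$. We will show that this process must pass through expensive systems.

To estimate the cost, consider any family of edge spaces $\mathcal G_e\subset U^e$. For an arc $(v,w)$ with edge $e$, define
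$$P_{vw}=\{x(w):x\in\mathcal G_e\},\qquad O_{vw}=\{f:f\delta_w\in\mathcal G_e\}.$$
Put also
$$K_v=\sum_{w\sim v}O_{wv},\qquad \widehat{\mathcal G}_v=\sum_{e\ni v}\mathcal G_e,\qquad \nu(\mathcal G)=\sum_v\dim\widehat{\mathcal G}_v-\sum_e\dim\mathcal G_e.$$
We have $\dim\mathcal G_e=\dim P_{vw}+\dim O_{wv}$, so $\epsilon_e=\dim(P_{vw}/O_{vw})$ does not depend on the orientation. For a system, set
$$Y_v=\{f:\rho_v(f)\in\widehat{\mathcal G}_v\}.$$
Evaluating $\rho_v(f)$ at $w$ shows that, on every arc,
$$Y_v\subset P_{vw}\supset O_{vw}\subset K_w.\tag{3}$$

**Lemma 3.1.** *Every family of edge spaces satisfies*
$$\nu(\mathcal G)=\sum_v\dim K_v+\sum_e\epsilon_e\ \ge\ \dim\sum_e\mathcal G_e.\tag{4}$$
*Every system satisfies*
$$\chi(\mathcal G)\ge\nu(\mathcal G)-\sum_v\dim Y_v.\tag{5}$$

*Proof.* Restriction of $\widehat{\mathcal G}_v$ to the neighbours of $v$ has image $\bigoplus_wP_{vw}$ and kernel $K_v\delta_v$. Summing dimensions gives the equality in (4). The inequality holds because $\mathcal G_e$ is spanned by $O_{vw}\delta_w$, $O_{wv}\delta_v$ and $\epsilon_e$ further vectors. Finally, $\mathcal G_v$ contains $\widehat{\mathcal G}_v+\rho_v(Q)$, whose dimension is $\dim\widehat{\mathcal G}_v+k-\dim Y_v$. ∎

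### 3.2. First-Order Filterbanks

**Theorem 3.2.** *For $k=1$, every filterbank satisfies*
$$m+b\ \ge\ \min_{|Y|=t}|\Gamma(Y)|-\tfrac32(t+1),\qquad t=1,\dots,N.$$

*Proof.* Apply forcing steps to the system of Theorem 3.1. Here $Q=\mathbb C$. Put $Y=\{v:Y_v\ne0\}$ and $K=\{v:K_v\ne0\}$. The set $Y$ grows from $\emptyset$ to $V$ by at most two vertices per step. Stop when $|Y|\in\{t,t+1\}$.

For each $w\in\Gamma(Y)\setminus K$, choose an edge $e$ from $w$ to $Y$. By (3), $\epsilon_e=1$. The edges chosen twice form a matching inside $Y$, so there are at most $|Y|/2$ of them. Lemma 3.1 gives
$$m+b\ge|K|-|Y|+\sum_e\epsilon_e\ge|\Gamma(Y)|-\tfrac32|Y|.\qquad∎$$

A bank of order $k$ and radius $r$ is also a bank of radius $r+k-1$ for any linear factor of $p$, with no more low-pass pairs. The theorem therefore constrains every order.

**Corollary 3.1.** *Let $G$ be $d$-regular, and suppose that its unweighted adjacency eigenvalues other than $\pm d$ have modulus at most $\lambda$, where $0<\lambda<d$. Put $\tau=\lambda/(d+\lambda)$. For $k=1$,*
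$$m+b\ge\begin{cases}(1-\tfrac52\tau)N-3&\text{if $G$ is not bipartite},\\[2pt] (\tfrac12-2\tau)N-3&\text{if $G$ is bipartite}.\end{cases}$$

*Proof.* In the first case, let $y$ and $u$ be the densities of $Y$ and $V\setminus\Gamma(Y)$. The expander mixing inequality gives $d^2yu\le\lambda^2(1-y)(1-u)$. Hence $y\ge\tau$ implies $u\le\tau$, and we take $t=\lceil\tau N\rceil$.

In the second case the same implication holds for densities within opposite sides. Take $t=2\lceil\tau N/2\rceil-1$, so that $Y$ has density at least $\tau$ in one side. ∎

## 4. Higher-Order Vanishing Moments

For small degrees, Corollary 3.1 leaves room for downsampling. We now show that this room disappears exponentially fast as the order grows. In this section $G$ is $d$-regular with $d\ge3$, and all its unweighted adjacency eigenvalues except the largest have modulus at most $(1-\gamma)d$, where $0<\gamma\le1$. Put $\kappa=\lceil10/\gamma\rceil$.

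**Theorem 4.1.** *For every shift, every polynomial of degree $k$ and every filterbank,*
$$m+b\ \ge\ \Big(1-5\cdot2^{-k/(5\kappa^3)}\Big)N.$$

*Proof.* See Appendix A.3, which uses the lemmas below.

The argument has three stages. Expansion makes every inexpensive system close to some $\mathcal F^K$. If the cost is appreciably below $N$, then $K$ is close to an ideal. Finally, each advance from one ideal to a larger one uses up a fixed fraction of $N$ from the available cost.

### 4.1. Expansion for Subspaces

**Lemma 4.1.** *Let $H$ be a $d$-regular graph with second largest eigenvalue at most $(1-\gamma)d$. For any subspaces $W_x\subset U$ indexed by its vertices, there is a subspace $K\subset U$ with*
$$\sum_x\operatorname{dist}(W_x,K)\le\frac2{\gamma d}\sum_{xy\in E(H)}\operatorname{dist}(W_x,W_y).$$

*Proof.* See Appendix A.2.

Call any family of subspaces satisfying (3) a *zigzag*, and define its *excess* by
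$$\eta=\sum_v(\dim K_v-\dim Y_v)+\tfrac12\sum_{(v,w)}\dim(P_{vw}/O_{vw}).$$
By Lemma 3.1, the zigzag of a system has $\eta\le\chi$. For systems we also use the normalized size and distance
$$\sigma(\mathcal G)=\frac1{dN}\sum_e\dim\mathcal G_e,\qquad \Delta(\mathcal G,\mathcal H)=\frac1{dN}\sum_e\operatorname{dist}(\mathcal G_e,\mathcal H_e).$$
Then $\sigma(\mathcal F^X)=\dim X$ and $\Delta(\mathcal F^X,\mathcal F^{X'})=\operatorname{dist}(X,X')$.

**Lemma 4.2.** *Every zigzag has $\eta\ge0$, and there is a subspace $K$ for which the averages over arcs of $\operatorname{dist}(P_{vw},K)$ and $\operatorname{dist}(O_{vw},K)$ are at most $\kappa\eta/N$. For the zigzag of a system $\mathcal G$, the same $K$ satisfies*
$$\Delta(\mathcal G,\mathcal F^K)\le\kappa\eta/N,\qquad \dim\big((K+zK)/K\big)\le\kappa\eta/N.$$

*Proof.* By regularity,
$$d\eta=\sum_{(v,w)}\Big[\dim\frac{P_{vw}}{Y_v}+\dim\frac{K_w}{O_{vw}}+\Big(\frac d2-1\Big)\dim\frac{P_{vw}}{O_{vw}}\Big].\tag{6}$$
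Since $d\ge3$, this gives $\eta\ge0$ and
$$\sum_{(v,w)}\operatorname{dist}(Y_v,K_w)\le2d\eta,\qquad \sum_{(v,w)}\dim(P_{vw}/O_{vw})\le6\eta.$$
Apply Lemma 4.1 to the bipartite double cover of $G$, with the $Y_v$ on one side and the $K_v$ on the other. We obtain $K$ with
$$\sum_v\big[\operatorname{dist}(Y_v,K)+\operatorname{dist}(K_v,K)\big]\le4\eta/\gamma.$$
Together with (6), this bounds both arc averages by $5\eta/(\gamma N)$. Next,
$$\operatorname{dist}(\mathcal G_e,K^e)\le\epsilon_e+\operatorname{dist}(O_{vw},K)+\operatorname{dist}(O_{wv},K),$$
which gives $\Delta(\mathcal G,\mathcal F^K)\le6\eta/(\gamma N)$.

Finally, evaluating $\rho_v(f)$ at $v$ shows that $zY_v\subset Y_v+\sum_wP_{wv}$. Therefore
$$\dim\frac{K+zK}{K}\le\operatorname{dist}(Y_v,K)+\operatorname{dist}(K_v,K)+\sum_{w\sim v}\dim\frac{P_{wv}}{O_{wv}}.$$
The average of the right side over $v$ is at most $10\eta/(\gamma N)$. ∎

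In particular, $\chi\ge0$ for every system. Since $|\sigma(\mathcal G)-\dim K|\le\Delta(\mathcal G,\mathcal F^K)$, we also have
$$\sigma(\mathcal G)\in\mathbb Z+\tfrac12\quad\Longrightarrow\quad\chi(\mathcal G)\ge\frac N{2\kappa}.\tag{7}$$

### 4.2. Approximation by Ideals

Fix $f\in Q$ and let $q=\dim Qf$. Put $X_l=\operatorname{span}(f,zf,\dots,z^lf)$ for $0\le l<q$, and extend these spaces to a complete flag
$$0=X_{-1}\subset X_0\subset\dots\subset X_{k-1}=Q.$$
The *levels* of a subspace $W$ are $J(W)=\{l:W\cap X_l\ne W\cap X_{l-1}\}$. This set has $\dim W$ elements and increases with $W$. Hence $J(W)$ and $J(W')$ differ in at most $\operatorname{dist}(W,W')$ elements.

For a zigzag, let $\alpha_l$ be the fraction of arcs with $l\in J(O_{vw})$, and let $\beta_l$ be the fraction with $l\in J(P_{vw})$. Write $\langle t\rangle=\min(t,1-t)$. Lemma 4.2 gives
$$\sum_l\langle\alpha_l\rangle\le\kappa\eta/N,\qquad \sum_l\langle\beta_l\rangle\le\kappa\eta/N,\tag{8}$$
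and these bounds hold for a zigzag in any space with a complete flag.

**Lemma 4.3.** *For every system and all $0\le i<i'<q$,*
$$\frac{\chi(\mathcal G)}N\ge\alpha_i-\beta_{i'}+\frac1\kappa\sum_{l<i}\langle\alpha_l\rangle+\frac1\kappa\sum_{l>i'}\langle\beta_l\rangle.$$

*Proof.* Put $\mathcal A=\mathcal G\cap\mathcal F^{X_i}$ and $\mathcal H=\mathcal G+\mathcal F^{X_i}$. By (1) and (2),
$$\chi(\mathcal G)=\chi(\mathcal A)+\chi(\mathcal H)-N.\tag{9}$$

*The system $\mathcal A$.* Its zigzag lies in $X_i$, and $O_{vw}(\mathcal A)=O_{vw}(\mathcal G)\cap X_i$. If $y\in Y_v(\mathcal A)$, then $y,zy\in X_i$, so $y\in X_{i-1}$.

Intersect this zigzag with $X_{i-1}$. The $Y_v$ are unchanged, no $\dim(P_{vw}/O_{vw})$ increases, and at least $N\alpha_i$ of the $K_v$ lose a dimension. Applying (8) to the intersected zigzag gives
$$\chi(\mathcal A)\ge N\alpha_i+\frac N\kappa\sum_{l<i}\langle\alpha_l\rangle.\tag{10}$$

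*The system $\mathcal H$.* Now write $Y_v=Y_v(\mathcal H)$ and $X=X_{i'}$, and let bars denote images modulo $X$. The space $P_{vw}(\mathcal H)=P_{vw}(\mathcal G)+X_i$ has the same levels above $i$ as $P_{vw}(\mathcal G)$. The edge spaces $\overline{\mathcal H}_e$, together with the $\overline Y_v$, define a zigzag in $Q/X$. By (4) and (8),
$$\nu(\overline{\mathcal H})\ge\sum_v\dim\overline Y_v+\frac N\kappa\sum_{l>i'}\langle\beta_l\rangle.\tag{11}$$

Let $Z_v=\widehat{\mathcal H}_v\cap X^{v^*}$. Then
$$\nu(\mathcal H)-\nu(\overline{\mathcal H})=\sum_v\dim Z_v-\sum_e\dim(\mathcal H_e\cap X^e)\ge\dim\sum_vZ_v.$$
For the inequality, apply (4) to the spaces $\mathcal H_e\cap X^e$, and then enlarge their sum at each $v$ to $Z_v$, one vector at a time.

The space $\sum_vZ_v$ contains $X_0^V$. It also contains $\sum_v\rho_v(y_v)=(\mathbf T-z)y$ whenever $y_v\in Y_v\cap X_{i'-1}$ for all $v$. Identify $X$ with the polynomials of degree at most $i'$. On these $y$, the map $\mathbf T-z$ raises the degree by exactly one. It is therefore injective, and its image meets $X_0^V$ only in zero. Consequently
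$$\nu(\mathcal H)-\nu(\overline{\mathcal H})\ge N+\sum_v\dim(Y_v\cap X_{i'-1})\ge N+\sum_v\dim(Y_v\cap X)-N\beta_{i'},$$
where the last step uses $Y_v\subset P_{vw}(\mathcal H)$. Adding (11) and using (5), we get
$$\chi(\mathcal H)\ge N-N\beta_{i'}+\frac N\kappa\sum_{l>i'}\langle\beta_l\rangle.$$
Substitute this and (10) into (9). ∎

**Lemma 4.4.** *Let $j\ge1$ be an integer, and put $h=j+1+2\kappa$ and $D=(\kappa+2)h$. If*
$$\chi(\mathcal G)<\big(1-(1+1/\kappa)^{-j}\big)N,$$
*then $\Delta(\mathcal G,\mathcal F^I)\le D$ for some ideal $I\subset Q$.*

*Proof.* Take $K$ from Lemma 4.2. Since $\eta<N$, all four bounds there are at most $\kappa$. Let
$$K'=\{f:f,zf,\dots,z^{h-1}f\in K\}.$$
Each condition after the first is the vanishing of a linear map into $(K+zK)/K$. Thus $K'$ has codimension at most $\kappa h$ in $K$.

The ring $Q$ has finitely many ideals, and $K'$ is covered by the subspaces $K'\cap Qf$ with $f\in K'$. A complex vector space is not a finite union of proper subspaces, so some $f\in K'$ satisfies $K'\subset I:=Qf$. In particular, $\dim(K/(K\cap I))\le\kappa h$.

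We claim that $\dim(I/(K\cap I))<h$. Suppose otherwise, and use the flag associated with $f$. Then $J(K)$ contains $0,\dots,h-1$ and omits at least $h$ later indices below $q$. By the arc averages in Lemma 4.2, at most $2\kappa$ indices in $J(K)$ have $\alpha_l<1/2$, and at most $2\kappa$ indices outside it have $\beta_l>1/2$. Hence there are $j+1$ indices $l_0<\dots<l_j$ with $\alpha_l\ge1/2$, followed by $j+1$ indices below $q$ with $\beta_l\le1/2$.

Put $x_t=1-\alpha_{l_t}\le1/2$ and
$$\xi=\min_t\Big(x_t-\kappa^{-1}\sum_{s<t}x_s\Big).$$
Induction gives $x_t\ge\xi(1+1/\kappa)^t$, so $\xi\le\frac12(1+1/\kappa)^{-j}$. Some index $i$ in the first group therefore satisfies
$$\alpha_i+\kappa^{-1}\sum_{l<i}\langle\alpha_l\rangle\ge1-\tfrac12(1+1/\kappa)^{-j}.$$
The same argument, applied to the second group in decreasing order, gives an index $i'$ with
$$\beta_{i'}-\kappa^{-1}\sum_{l>i'}\langle\beta_l\rangle\le\tfrac12(1+1/\kappa)^{-j}.$$
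Lemma 4.3 now contradicts the hypothesis, which proves the claim. We conclude that $\Delta(\mathcal G,\mathcal F^I)\le\kappa+(\kappa+1)h\le D$. ∎

## 5. Illustrative Examples

The following elementary constructions are all critically sampled. The first three show how close the bounds are to optimal, and the last shows why expansion is needed.

**Example 1 (independent sets).** Record $\mathbf L\mathbf x$ on an independent set $A$, and $\mathbf x$ elsewhere. Each missing sample is recovered from its own star. This bank has radius one and saving at least $|A|/N$.

**Example 2 (separated sets).** Let $G$ be $d$-regular. Among the vertices whose ball of radius $k$ is a tree, greedily select a fraction at least $d^{-2k-1}$ with disjoint balls of radius $k$. For each selected $v$, choose $w$ at distance $k$, so that $p(\mathbf S)_{vw}\ne0$. Record $(p(\mathbf S)\mathbf x)(v)$ in place of $x(w)$. This bank has radius $k$.

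**Example 3 (bipartite graphs).** Following the half-band construction of [3], let $G$ be $d$-regular and bipartite, with adjacency matrix $\mathbf A$. Bézout's identity gives a multiple $F$ of $(1-z)^k$, of degree below $2k$, with $F(z)+F(-z)=2$. Record $\mathbf x$ on one side and $F(\mathbf A/d)\mathbf x$ on the other. Since $F-1$ is odd, the missing samples are recovered by subtraction. This is a half-band bank for $\mathbf L^k$ of radius at most $2k$.

**Example 4 (graph products).** Consider the Cartesian product of any graph with a cycle whose length is a multiple of $\ell>2k$. Record $\mathbf x$ on $2k$ consecutive layers out of every $\ell$. For each remaining layer $j$, record $\mathbf L^k\mathbf x$ on layer $j-k$. Forward substitution recovers $\mathbf x$, giving radius $O(k\ell)$ and saving at least $1-2k/\ell$. The construction also works on every finite cover, including covers of large girth.

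**Corollary 5.1.** *Fix $d\ge3$, $k\ge1$ and $\varepsilon>0$, and let $G$ be a uniformly random $d$-regular graph on $N$ vertices. There are absolute constants $c,c'>0$ such that the following hold with probability tending to one, for all $k\le r\le(1/4-\varepsilon)\log_{d-1}N$.*

*(i) For $k=1$ and $p(\mathbf S)=\mathbf L$,*
$$c\,\frac{\ln d}d-o(1)\le\theta_p(G,r)\le14\,\frac{\ln d}d+o(1).$$
*If $d\ge63$, there is no half-band bank.*

*(ii) For every shift and every polynomial of degree $k$,*
$$d^{-2k-1}-o(1)\le\theta_p(G,r)\le5\cdot2^{-c'k}+o(1).$$

*Proof.* We use the configuration model, which is simple with probability bounded away from zero [17]. A ball of radius $\varrho$ contains a cycle with probability $O((d-1)^{2\varrho}/N)$, so $b=o(N)$ with high probability.

By Friedman's theorem [18], all eigenvalues except the largest have modulus at most $2\sqrt{d-1}+o(1)$ with high probability. We may thus take $\gamma=1/18$, and (ii) follows from Theorem 4.1 and Example 2. For $d\ge63$ we have $2\sqrt{d-1}<d/4$, so Corollary 3.1 excludes half-band banks.

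The lower bound in (i) follows from Example 1. Indeed, after deleting the $o(N)$ vertices on triangles, Shearer's theorem [19] gives an independent set of density at least $c\ln d/d-o(1)$.

For the upper bound, we may assume $14\ln d<d$. Put $t=\lceil4N\ln d/d\rceil$. Exposing at least $dt/2$ pairings shows that two given disjoint sets of size $t$ have no edge between them with probability at most $e^{-dt^2/(2N)}$. The expected number of such pairs is at most
$$(eN/t)^{2t}e^{-dt^2/(2N)}\le\big(e/(4\ln d)\big)^{2t}\longrightarrow0.$$
Hence $|\Gamma(Y)|\ge N-2t$ whenever $|Y|=t$, and Theorem 3.2 applies. ∎

The logarithmic scale for $r$ is necessary. These graphs have diameter $O(\log N)$, and at that radius the Laplacian eigenbasis is a bank for $\mathbf L^k$ with $m=1$.

**Corollary 5.2.** *Let $G_n$ be connected, unweighted, $d$-regular graphs with $d\ge3$ and girth tending to infinity. Suppose that their eigenvalues other than $\pm d$ have modulus at most $(1-\gamma)d$ for a fixed $\gamma>0$. Then the following are equivalent.*

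*(i) For every $k$ there is an $r$ such that all sufficiently large $G_n$ have a half-band bank of radius $r$ for $\mathbf L^k$.*

*(ii) All sufficiently large $G_n$ are bipartite.*

*Proof.* Example 3 shows that (ii) implies (i). Conversely, take $k=20\kappa^3$. For each fixed $r$, eventually $b=0$, and Theorem 4.1 gives $m\ge\frac{11}{16}N$ on every non-bipartite member. ∎

Both cases occur among the Ramanujan graphs of Lubotzky, Phillips and Sarnak [20]. The two kinds look identical on every ball of bounded radius, so the existence of local filterbanks depends on global structure.

## 6. Conclusion

Exact Laplacian annihilation, compactly supported analysis and synthesis, and downsampling by two cannot be achieved together on arbitrary graphs. On non-bipartite expanders of large girth, the possible saving decays exponentially with the order, and on random regular graphs this is sharp up to the constant in the exponent. A general design must therefore relax one of the requirements, as existing constructions do.

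The results do not concern approximate annihilation, or wavelets required only to have mean zero. The best exponent in Theorem 4.1 remains open, as does a characterization for graphs with many short cycles.

## Appendix A

### A.1. Proof of Theorem 3.1

Let $\widetilde G$ be the universal covering tree of $G$, and lift $\mathbf T$ and the $\rho_v$ to it. A *translate* of a function is its image under a deck transformation. The deck group acts freely on vertices and, since $G$ has no loops, on edge midpoints. Let $C(U)$ be the space of finitely supported $U$-valued functions on the vertices of $\widetilde G$.

**Step 1: lifting the filterbank.** Perfect reconstruction gives $\delta_v=\sum_is_i(v)\mathbf a_i$. In every nonzero term, $\mathbf a_i$ is supported in $B(v,2r)$, as is $\boldsymbol\phi_i$ when the term is high-pass. If $B(v,2r+k)$ induces a tree, the identity therefore lifts around every preimage of $v$. The high-pass terms lift into $p(\mathbf T)C(\mathbb C)$, and all lifts of a given low-pass filter are translates of one function.

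Add one lifted impulse for each of the $b$ other vertices. We obtain at most $m+b$ functions $g_i$ whose translates span $C(\mathbb C)$ modulo $p(\mathbf T)C(\mathbb C)$.

Regard scalar functions as $Q$-valued. Modulo the span of the lifted $\rho_v(Q)$, we have $zx\equiv\mathbf Tx$. Every element of $C(Q)$ is thus congruent to a scalar function, and $p(\mathbf T)x\equiv0$. Hence the translates of the following finite list span $C(Q)$: the $g_i$, and one lift of each $\rho_v(f)$, with $f$ in a basis of $Q$. We discard zero members.

**Step 2: shortening the generators.** Let $\ell$ denote distance in the tree. If a nonzero function has support of diameter $2\varrho$, call $\varrho$ its *radius*, and call the midpoint $c$ of a diameter its *centre*. Its support lies within distance $\varrho$ of $c$. A function of radius at most one is supported in a star.

Suppose that some $f\delta_o$ is not spanned by translates of members of radius zero. Write it as a combination of translates of the list, with nonzero coefficients and with each pair of a member and a deck transformation used at most once. Define the *reach* of a term as $\ell(o,c)+\varrho$. The maximal reach $H$ is positive.

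Among the terms of reach $H$, choose one of largest radius $\varrho$, and let $c$ be its centre. Say that a point is *below* $c$ if its geodesic to $o$ contains $c$. Let $y$ be the sum of the terms of reach $H$ whose centres are below $c$. All these terms are supported within distance $\varrho$ of $c$.

Consider a vertex $w$ below $c$ with $\ell(c,w)=\varrho$, so that $\ell(o,w)=H$. Any term that is nonzero at $w$ has reach $H$, and its centre lies on the geodesic from $o$ to $w$. By the choice of $\varrho$, that centre is below $c$. Therefore
$$y(w)=(f\delta_o)(w)=0.$$
If $\varrho=0$, this gives $y=0$. Otherwise, all support points of $y$ at distance $\varrho$ from $c$ lie in a single branch at $c$. So $y$ is zero or has radius less than $\varrho$.

The chosen member occurs exactly once in $y$: its other translates have different centres, and the terms centred strictly below $c$ have smaller radius. We may thus replace this member by $y$, or delete it if $y=0$, without changing the span of the translates. The integer $\sum(2\varrho+1)$, summed over the list, decreases. Repeating the operation, we reach a list whose members of radius zero span $C(Q)$ by translation.

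Now follow the members of radius at most one through this process. Replacing such a member uses only others of radius at most one, so it preserves the span of their translates. That span grows only when a member of larger radius is replaced by one of radius at most one. This happens at most once for each $g_i$ of radius greater than one, and never for the $\rho_v(f)$. It follows that $C(Q)$ is spanned by the lifted $\rho_v(Q)$ and the translates of at most $m+b$ functions supported in stars.

**Step 3: the generating system.** Project each of these functions to its star in $G$. Let $\mathcal G_v$ be spanned by $\rho_v(Q)$ and the functions assigned to $v^*$, and put $\mathcal G_e=0$. Then $\chi(\mathcal G)\le m+b$.

Let $\mathcal H\supset\mathcal G$ be saturated, and suppose that $\mathcal H_v\ne Q^{v^*}$ for some $v$. On one lift of $v^*$, choose a nonzero linear functional vanishing on $\mathcal H_v$. We extend it outwards through the tree. On crossing a lift of $e=uw$ from $u$ to $w$, the functional is already defined on $Q^e$ and vanishes on $\mathcal H_e=\mathcal H_w\cap Q^e$. It therefore extends to the star of $w$ so as to vanish on $\mathcal H_w$. The other vertices of this star are new, so no conflict arises.

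The result is a nonzero functional on $C(Q)$ that annihilates the spanning family of Step 2, which is impossible. Hence all vertex spaces of $\mathcal H$ are full, and saturation gives $\mathcal H=\mathcal F^Q$. ∎

### A.2. Proof of Lemma 4.1

For a nonzero subspace $U'\subset U$, define its *slope* as
$$\mu(U')=\operatorname{avg}_x\dim(W_x\cap U')/\dim U'.$$
Choose $U_1$ of maximal slope, and of minimal dimension subject to this. Repeat in $U/U_1$ with the images of the $W_x$. This gives a filtration $0=U_0\subset\dots\subset U_s=U$.

Let $W_x^l$ be the image of $W_x\cap U_l$ in $U_l/U_{l-1}$. Denote the dimension and slope of this quotient by $q_l$ and $\mu_l$. Maximality gives $\mu_1\ge\dots\ge\mu_s$. Minimality shows that every proper nonzero subspace of the $l$-th quotient has slope less than $\mu_l$.

We claim that the $l$-th quotient has an inner product in which the orthogonal projections $\Pi_x$ onto $W_x^l$ have average $\mu_l\,\mathrm{Id}$. Drop the index $l$, let $M_x$ be a basis matrix of $W_x$, and minimize
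$$\Phi(A)=\operatorname{avg}_x\log\det(M_x^*AM_x)$$
over positive definite $A$ with $\det A=1$. Zero subspaces contribute zero.

To see that a minimum exists, take a sequence leaving every compact set. Its logarithmic eigenvalues $t_1\le\dots\le t_q$ sum to zero, and $t_q-t_1\to\infty$. Pass to a subsequence whose orthonormal eigenbases converge, and let $F_j$ be the span of the first $j$ limit vectors. In the limit basis, the minor of $M_x$ on the rows $J(W_x)$, taken with respect to this flag, is nonzero. The Cauchy–Binet formula and summation by parts give
$$\Phi(A)\ge\operatorname{avg}_x\sum_{j\in J(W_x)}t_j-O(1)=\sum_{j<q}(t_{j+1}-t_j)\,j\,\big(\mu-\mu(F_j)\big)-O(1)\longrightarrow\infty.$$
So a minimizer exists. Use it as the inner product. Differentiating along $e^{tZ}$ for traceless Hermitian $Z$ gives $\operatorname{avg}_x\operatorname{tr}(\Pi_xZ)=0$, which proves the claim.

Since $\operatorname{tr}(\Pi_x\Pi_y)\ge\dim(W_x^l\cap W_y^l)$, we have $\|\Pi_x-\Pi_y\|_F^2\le\operatorname{dist}(W_x^l,W_y^l)$. With $n=|V(H)|$, the spectral gap yields
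$$nq_l\mu_l(1-\mu_l)=\sum_x\|\Pi_x-\mu_l\mathrm{Id}\|_F^2\le\frac1{\gamma d}\sum_{xy}\operatorname{dist}(W_x^l,W_y^l).$$
Moreover, $\sum_l\operatorname{dist}(W_x^l,W_y^l)\le\operatorname{dist}(W_x,W_y)$, because $(W_x\cap W_y)^l\subset W_x^l\cap W_y^l$.

Let $K=U_l$ for the last index with $\mu_l>1/2$, or $K=0$ if there is none. Then
$$\sum_x\operatorname{dist}(W_x,K)=n\sum_lq_l\min(\mu_l,1-\mu_l)\le2n\sum_lq_l\mu_l(1-\mu_l),$$
and the lemma follows. ∎

### A.3. Proof of Theorem 4.1

Put $j=\lfloor k/(5\kappa^2)\rfloor-1-2\kappa$. Since $\kappa\ge10$, we have $j/\kappa\ge k/(5\kappa^3)-2.2$. If $j\le0$, the asserted bound is negative, because $2^{2.2}<5$. If $j\ge1$, then
$$(1+1/\kappa)^{-j}\le2^{-j/\kappa}\le5\cdot2^{-k/(5\kappa^3)}.$$
It therefore suffices to refute the assumption $m+b<\big(1-(1+1/\kappa)^{-j}\big)N$.

Under this assumption, Lemma 4.4 applies to every system of cost at most $m+b$. Its constants satisfy
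$$2\kappa(2D+1)\le5\kappa^2h\le k.\tag{12}$$

Let $\mathcal G$ be generating, with $\chi(\mathcal G)\le m+b$ and $\sigma(\mathcal G)+D+1\le k$. We construct a generating system $\mathcal G^+$ with
$$\chi(\mathcal G^+)\le\chi(\mathcal G)-\frac N{2\kappa},\qquad \sigma(\mathcal G^+)\le\sigma(\mathcal G)+2D+1.\tag{13}$$

Each forcing step raises $\sigma$ by $1/(dN)$. Force until reaching a system $\mathcal G'$ with $\sigma(\mathcal G')=\sigma(\mathcal G)+D+1$. Choose an ideal $I$ with $\Delta(\mathcal G',\mathcal F^I)\le D$. Then
$$\sigma(\mathcal G'\cap\mathcal F^I)\ge\sigma(\mathcal G')-D\ge\sigma(\mathcal G\cap\mathcal F^I)+1.$$
Along the way, the size of the intersection with $\mathcal F^I$ changes by $0$ or $1/(dN)$ at each step. Since $dN$ is even, some intermediate system $\mathcal G''$ has $\sigma(\mathcal G''\cap\mathcal F^I)\in\mathbb Z+\frac12$.

Set $\mathcal G^+=\mathcal G''+\mathcal F^I$, which is generating. By (1), (2) and (7),
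$$\chi(\mathcal G^+)=\chi(\mathcal G'')-\chi(\mathcal G''\cap\mathcal F^I)\le\chi(\mathcal G)-\frac N{2\kappa}.$$
Also $\sigma(\mathcal G^+)\le\sigma(\mathcal G'+\mathcal F^I)\le\sigma(\mathcal G')+D$. This proves (13).

Start from the system of Theorem 3.1, which has size zero and cost less than $N$. By (12), we can apply (13) a total of $2\kappa$ times. The resulting system has negative cost, contradicting Lemma 4.2. ∎

## References

[1] M. S. Kotzagiannidis, P. L. Dragotti, Splines and wavelets on circulant graphs, arXiv:1603.04917.

[2] D. I. Shuman, S. K. Narang, P. Frossard, A. Ortega, P. Vandergheynst, The emerging field of signal processing on graphs, IEEE Signal Process. Mag. 30 (2013).

[3] S. K. Narang, A. Ortega, Compact support biorthogonal wavelet filterbanks for arbitrary undirected graphs, IEEE Trans. Signal Process. 61 (2013).

[4] V. N. Ekambaram, G. Fanti, B. Ayazifar, K. Ramchandran, Critically-sampled perfect-reconstruction spline-wavelet filterbanks for graph signals, IEEE GlobalSIP, 2013.

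[5] D. K. Hammond, P. Vandergheynst, R. Gribonval, Wavelets on graphs via spectral graph theory, Appl. Comput. Harmon. Anal. 30 (2011).

[6] J. Jiang, C. Cheng, Q. Sun, Nonsubsampled graph filter banks and distributed implementation, arXiv:1709.04107.

[7] A. Sakiyama, K. Watanabe, Y. Tanaka, A. Ortega, Two-channel critically-sampled graph filter banks with spectral domain sampling, arXiv:1804.08811.

[8] E. Pavez, B. Girault, A. Ortega, P. A. Chou, Two channel filter banks on arbitrary graphs with positive semi definite variation operators, arXiv:2203.02858.

[9] P. M. Cohn, Free ideal rings, J. Algebra 1 (1964).

[10] C. Hog-Angeloni, A short topological proof of Cohn's theorem, in: Topology and Combinatorial Group Theory, Lecture Notes in Math. 1440, 1990.

[11] G. Avramidi, T. Delzant, Group rings and hyperbolic geometry, arXiv:2309.16791.

[12] J. Friedman, Sheaves on graphs, their homological invariants, and a proof of the Hanna Neumann conjecture, Mem. Amer. Math. Soc. 233 (2015).

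[13] M. Lackenby, Expanders, rank and graphs of groups, Israel J. Math. 146 (2005).

[14] T. Kalinowski, N. Kamčev, B. Sudakov, Zero forcing number of graphs, arXiv:1705.10391.

[15] G. Kempf, L. Ness, The length of vectors in representation spaces, in: Algebraic Geometry, Lecture Notes in Math. 732, 1979.

[16] A. Lubotzky, E. Zelmanov, Dimension expanders, J. Algebra 319 (2008).

[17] N. C. Wormald, Models of random regular graphs, in: Surveys in Combinatorics, Cambridge University Press, 1999.

[18] J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, Mem. Amer. Math. Soc. 195 (2008).

[19] J. B. Shearer, A note on the independence number of triangle-free graphs, Discrete Math. 46 (1983).

[20] A. Lubotzky, R. Phillips, P. Sarnak, Ramanujan graphs, Combinatorica 8 (1988).
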